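\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PL}{\mathbb{P}^1}
\newcommand{\hf}{\tfrac12}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Weights that admit a shuffling theorem]{The weights that admit a shuffling theorem for lozenge tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Rohatgi proved that shuffling the dents on the axis of a hexagon multiplies its number of lozenge tilings by a simple product, which does not depend on barriers placed on the axis. We extend their theorem to weights with a free parameter for every position on the axis and for every row. We prove that, up to gauge, no other nondegenerate weight has this property along a given line. If four consecutive lines have the property, then the weight is the elliptic weight of Borodin, Gorin and Rains or one of its degenerations; three lines are not enough. We also extend the snowflake-flipping theorems of Byun and Lai to elliptic weights.
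\end{abstract}

\maketitle

\section{Introduction}

The lozenge tilings of a centrally symmetric hexagon are counted by MacMahon's product formula \cite{Mac}. Cutting the hexagon along a diagonal leads to the \emph{dented semihexagon}, a trapezoid with $k$ rows from whose long base $k$ unit triangles have been removed. If these dents are at the positions $s_1<\dots<s_k$, then by Cohn, Larsen and Propp \cite{CLP} the number of tilings is
\begin{equation}\label{CLPeq}
\prod_{1\le i<j\le k}\frac{s_j-s_i}{j-i}.
\end{equation}

Lai and Rohatgi \cite{LR} put dents on both sides of the diagonal of a hexagon. The tiling number is then no longer a product. Their shuffling theorem says that it is multiplied by an explicit product when dents are moved across the diagonal, and that this factor is unaffected by barriers on the diagonal. They also proved a $q$-analog. Byun \cite{Byun1} and Fulmek \cite{Ful} found short proofs based on \eqref{CLPeq}. Byun \cite{Byun2} generalized the unweighted theorem to `snowflakes', which have dents on three crossing lines, and Byun and Lai \cite{BL} treated hexagons with intrusions. Most recently, Lai \cite{Snow} proved the snowflake theorem when a vertical lozenge with abscissa $t$ has the $q$-Racah weight
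\begin{equation}\label{racah}
c_1q^{t}+c_2q^{-t}.
\end{equation}
This is the most general weight for which we have found a shuffling theorem in the literature. It is a degeneration of the elliptic weight of Borodin, Gorin and Rains \cite{BGR}. Lai has asked for further well-behaved weights \cite[Problem 4]{Prob}.

In this paper we determine the weights for which a shuffling theorem holds. Theorem \ref{main} is a shuffling theorem with arbitrarily many independent parameters. Theorems \ref{onehex}, \ref{oneline} and \ref{fourlines} are converses for one hexagon, for one line, and for the whole lattice. They assume only that the ratios in question are defined and do not depend on the barriers. In particular, the elliptic weights are characterized by shuffling, and \eqref{racah} and its rotations are the only positive weights that work on every line (Corollary \ref{positive}). Theorem \ref{snow} lifts the main result of \cite{Snow} to the elliptic level.

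Several ideas are borrowed. Conditioning on the lozenges that cross the axis is the method of \cite{Byun1,Ful}. Weights built from parameters attached to the strips of the lattice go back to Kenyon's isoradial weights \cite{Ken}; see also \cite{MPP}. Spiridonov and Zhedanov \cite{SZ} showed that difference operators which lower the degree of rational functions lead to biquadratic curves and elliptic grids. The same mechanism drives our proof of Theorem \ref{fourlines}, although we do not use their results.

\section{Shuffling theorems and their converses}

Number the horizontal lines of the triangular lattice upward as $l_h$, $h\in\ZZ$, and call $l=l_0$ the \emph{axis}. The \emph{position} of a unit interval of $l_h$ is the abscissa of its midpoint, which we take to lie in $\ZZ+h/2$. A lozenge is \emph{vertical} if its short diagonal is horizontal. Given weights on the lozenges, $\M(R)$ is the sum, over the tilings of a region $R$, of the products of the weights of their lozenges.

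Let $x,y\ge0$ and $N=x+y+n$. Let $U,D\subseteq[N]$ have sizes $u,d$, with $|U\cup D|=n$, and put $a=y+u$ and $b=y+d$. Take the hexagon whose horizontal diagonal consists of the positions $1,\dots,N$ of $l$, with $a$ rows above $l$ and $b$ rows below it. Along $l$, remove the up-pointing unit triangles at the positions in $U$ and the down-pointing ones at the positions in $D$. Finally, forbid vertical lozenges at a set $B\subseteq[N]\setminus(U\cup D)$ of at most $x$ \emph{barriers}. As in \cite{LR}, this region is denoted by $H_{x,y}(U;D;B)$. A \emph{shuffle} of $(U,D)$ is a pair $(U',D')$ with the same union and the same intersection. Primes mark the quantities that belong to $(U',D')$.

A \emph{strip} is the band between two consecutive parallel lattice lines, so each lozenge is the intersection of two strips. Label a slanted strip by the position at which it crosses $l$. Label the rows $1,2,\dots$ above $l$ and $-1,-2,\dots$ below $l$. Choose arbitrary numbers $z_i$ (the \emph{nodes}) and $v_i$, and for each row $h$ a polynomial $\rho_h$ of degree at most $1$. The corresponding \emph{strip weight} assigns
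\begin{itemize}
\item $z_j-z_i$ to a vertical lozenge in the slanted strips $i<j$;
\item $v_i$ to the vertical lozenge that crosses $l$ at position $i$;
\item $\rho_h(z_i)$ to a lozenge in row $h$ and a slanted strip labeled $i$.
\end{itemize}
Write $\Delta(X)=\prod_{i<j\in X}(z_j-z_i)$, $R^+=\rho_1\cdots\rho_a$, $R^-=\rho_{-1}\cdots\rho_{-b}$, and
\[
G=\Delta(U)\,\Delta(D)\prod_{s\in D\setminus U}R^+(z_s)\prod_{s\in U\setminus D}R^-(z_s).
\]

\begin{thm}[Multi-parameter Shuffling Theorem]\label{main}
Let $(U',D')$ be any shuffle of $(U,D)$. Give $H_{x,y}(U;D;B)$ and $H_{x,y}(U';D';B)$ strip weights with the same $z_i$, the same $v_i$, and the same product $R^+R^-$. For example, their $a+b$ row polynomials may be the same in any order. Then
\begin{equation}\label{maineq}
\M(H_{x,y}(U;D;B))\,G'=\M(H_{x,y}(U';D';B))\,G.
\end{equation}
\end{thm}

A \emph{gauge change} attaches a nonzero number to each unit triangle and multiplies the weight of each lozenge by the numbers of its two triangles. It multiplies $\M(R)$ by the product of the numbers in $R$.

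\begin{rmk}
Take $\rho_h=1$. For $z_i=i$ and $v_i=1$, every tiling has the weight $\Delta([a])\Delta([b])$, and \eqref{maineq} is the Generalized Shuffling Theorem of \cite{LR}. For $z_i=c_1q^i-c_2q^{-i}$ and $v_i=c_1q^i+c_2q^{-i}$, we get \eqref{racah} up to a constant on each $l_h$. The case $c_1c_2=0$ gives the $q$-weights of \cite{LR,Byun1} off the axis, up to gauge.
\end{rmk}

We turn to the converse. From now on weights are nonzero complex numbers. The ratio in Theorem \ref{main} does not depend on the barriers, that is,
\begin{equation}\label{indep}
\M(H_{x,y}(U;D;B_1))\M(H_{x,y}(U';D';B_2))=\M(H_{x,y}(U';D';B_1))\M(H_{x,y}(U;D;B_2)).
\end{equation}
We say that a weight \emph{shuffles in the type} $(x,y,u,d,n)$ if \eqref{indep} holds for all $U,D$ of these sizes, all shuffles with $u'=u$, and all $B_1,B_2$. This condition is gauge invariant, and it prescribes no formula for the ratio. It is vacuous unless $x,y\ge1$ and $u,d<n$.

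Let $f(X)$ and $g(Y)$ be the generating functions of the upper and lower halves of the hexagon with dent sets $X$ and $Y$, where $|X|=a$ and $|Y|=b$. The weighted hexagon is \emph{nondegenerate} if none of them vanishes. This is needed for all the ratios to be defined, and it holds for positive weights. We write $\mu_X=\prod_{s\in X}\mu_s$, and $\mathcal P_k$ for the space of polynomials of degree less than $k$.

\begin{thm}[One hexagon]\label{onehex}
Fix one type with $x,y\ge1$ and $u,d<n$, and let $m=2n-u-d=|U\triangle D|$, so that $2\le m\le N-2$. A nondegenerate weight shuffles in this type if and only if, for some nonzero $\mu_s,\nu_s$ and some distinct $z_1,\dots,z_N$,
\begin{enumerate}
\item[(a)] $f(X)=\mu_X\Delta(X)$ and $g(Y)=\nu_Y\Delta(Y)$, when $3\le m\le N-3$;
\item[(b)] $g(Y)=\mu_Yf(Y)$, when $m=2$;
\item[(c)] $g(Y)=\mu_Yf([N]\setminus Y)$, when $m=N-2$.
\end{enumerate}
The weights of the upper half that occur in \textup{(a)} are, up to gauge, exactly the following. Choose a basis $p_1,\dots,p_a$ of $\mathcal P_a$ for which all the minors $\tau_k(i)=\det(p_r(z_{i+s-1}))_{r,s=1}^k$ are nonzero. Give the vertical lozenge in the strips $i$ and $i+h$ the weight
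\begin{equation}\label{tau}
\frac{\tau_{h+1}(i)\,\tau_{h-1}(i+1)}{\tau_h(i)\,\tau_h(i+1)}\qquad(\tau_0=1),
\end{equation}
and the non-vertical lozenges the weight $1$. The lower half is described in the same way.
\end{thm}

Now let the whole lattice be weighted. A lattice line is a \emph{shuffling line} if every hexagon with a long diagonal on it shuffles in all of its types. It is \emph{nondegenerate} if all these hexagons are.

\begin{thm}[One line]\label{oneline}
A nondegenerate axis is a shuffling line if and only if the weight is gauge equivalent to a strip weight.
\end{thm}

Strip weights single out one line. To describe the weights that work on every line, take nonconstant $Z$, together with $\alpha$ and $\beta$, from one row of the following table. Here $\wp$ and $\sigma$ are the Weierstrass functions, and $q^t=e^{t\log q}$.
\[
\begin{array}{c|c|c|c}
 & Z(t)&\alpha(t)&\beta(t)\\ \hline
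\text{(E)}&-\wp(\epsilon t+\lambda)&\sigma(\epsilon t)&\sigma(\epsilon t+2\lambda)\\
\text{(T)}&c_1q^t-c_2q^{-t}&q^{t/2}-q^{-t/2}&c_1q^{t/2}+c_2q^{-t/2}\\
\text{(R)}&c_1t^2+c_2t&t&c_1t+c_2
\end{array}
\]
Put $\br{s,t}=\alpha(s-t)\beta(s+t)$. Then
\begin{equation}\label{fact}
Z(s)-Z(t)=\frac{\br{s,t}}{\theta(s)\theta(t)},
\end{equation}
where $\theta(t)=\sigma(\epsilon t+\lambda)^2$ in case (E) and $\theta=1$ otherwise.

A weight is \emph{vertical} if all non-vertical lozenges have weight $1$. We then write $w_h(t)$ for the weight of the lozenge that crosses $l_h$ at position $t$. A \emph{BGR weight} is a finite, nowhere zero vertical weight of one of the forms
\begin{align}
w_h(t)&=\frac{\beta(2t)}{\br{t,\eta_h-\hf}\br{t,\eta_h+\hf}},&&\eta_h=\eta+\tfrac32\kappa h,\quad \eta\in\CC,\ \kappa=\pm1,\label{ell}\\
w_h(t)&=\beta(2t),&&\text{in the cases (T) and (R) only.}\label{poly}
\end{align}
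In case (E), \eqref{ell} is the elliptic weight of \cite{BGR} in additive notation.

\begin{thm}[Four lines]\label{fourlines}
\leavevmode
\begin{enumerate}
\item[(a)] For a BGR weight, every horizontal line is a shuffling line.
\item[(b)] If four consecutive horizontal lines are nondegenerate shuffling lines, then the weight is gauge equivalent to a BGR weight.
\item[(c)] Statement \textup{(b)} is false for three lines, even for positive weights.
\end{enumerate}
\end{thm}

The ratio in (a) is explicit. It rests on a product formula for elliptically weighted semihexagons; formulas of this kind are in \cite[Appendix]{BGR}.

\begin{cor}[Elliptic Shuffling Theorem]\label{ellcor}
Let $(U',D')$ be any shuffle of $(U,D)$. Weight $H_{x,y}(U;D;B)$ by \eqref{ell} with $\kappa=1$ and generic parameters, and weight $H_{x,y}(U';D';B)$ in the same way with $\eta'=\eta+a-a'$. Then \eqref{maineq} holds with $G=E^+_a(U)E^-_b(D)$, where
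\[
E^\pm_k(X)=\frac{\prod_{s<t\in X}\br{t,s}}{\prod_{1\le i<j\le k}\alpha(j-i)\ \prod_{s\in X}\prod_{h=2}^{k}\br{s,\eta\pm(h-\hf)}}.
\]
\end{cor}

Let $e_1=(1,0)$, and let $e_2$ and $e_3$ be its rotations by $120^\circ$ and $240^\circ$. A lozenge has \emph{class} $m$ if its short diagonal is parallel to $e_m$.

\begin{cor}\label{positive}
A positive weight has four consecutive horizontal shuffling lines if and only if it is gauge equivalent to a weight of the following form. For one $m$, a lozenge of class $m$ with center $p$ has weight $c_1q^{p\cdot e_m}+c_2q^{-p\cdot e_m}$, where $q>0$, $c_1,c_2\ge0$ and $c_1+c_2>0$. All other lozenges have weight $1$. In this case all lattice lines of all three directions are shuffling lines.
\end{cor}

\section{An elliptic snowflake flip}

This section is independent of the proofs of the theorems above. Let $\alpha,\beta_1,\beta_2,\beta_3$ be functions on $\ZZ$, with the $\beta_m$ nowhere zero and $\alpha(t)\ne0$ for $t>0$. Assume that
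\begin{equation}\label{three}
\alpha(a+b)\prod_{m=1}^3\beta_m(t_m)=\alpha(b)\prod_{m=1}^3\beta_m(t_m+a)+\alpha(a)\prod_{m=1}^3\beta_m(t_m-b)
\end{equation}
whenever $a,b\ge1$ and $t_1+t_2+t_3=b-a$. Give a lozenge of class $m$ with center $p$ the weight $\beta_m(2p\cdot e_m)$.

The main example is $\alpha(t)=\sigma(\epsilon t)$ and $\beta_m(t)=\sigma(\epsilon t+u_m)$, where $u_1+u_2+u_3=0$. Here \eqref{three} is the three-term identity of Weierstrass, and the weight is the elliptic weight in a symmetric gauge. A second example is $\alpha(t)=q^t-q^{-t}$, $\beta_1(t)=c_1q^t+c_2q^{-t}$, $\beta_2=\beta_3=1$. A third is $\alpha(t)=t$, $\beta_m=1$.

Take an up-pointing triangle of side $x$ centered at the origin, and prolong each side by $n$ units at both ends. This gives six \emph{rays}, with directions $\pm e_m$, whose outer endpoints span a hexagon. Remove the central triangle. The rays cut the rest into six \emph{sectors}, which are alternately triangles and trapezoids. Number the unit intervals of each ray $1,\dots,n$ outward. A \emph{snowflake} $\mathcal S$ is obtained by placing barriers on the rays and dents on either side of them. Its \emph{flip} $\overline{\mathcal S}$ is built from the down-pointing triangle of side $x$ centered at the origin, with the same dents and barriers on the ray of each direction. Each of the two regions carries the lattice through its own vertices. A region in which two dents coincide is considered to have no tilings.

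To a dent at position $i$ on the ray with direction $\pm e_m$ attach the factor
\[
\Pi_{\pm e_m}(i)=\prod_{s=i}^{i+x-1}\alpha(s)\beta_m(\pm s).
\]
Let $\Pi^{\rm tri}$ and $\Pi^{\rm trap}$ be the products of these factors over the dents in the triangular and in the trapezoidal sectors of $\mathcal S$.

\begin{thm}\label{snow}
We have $\M(\mathcal S)\,\Pi^{\rm tri}=\M(\overline{\mathcal S})\,\Pi^{\rm trap}$.
\end{thm}

The second and third examples give the main theorems of \cite{Snow} and \cite{Byun2}. As in those papers, we compare the two regions sector by sector. Fulmek \cite{Ful2} used lattice paths for such a comparison, and \eqref{path} below is a form of Schlosser's elliptic binomial coefficient \cite{Sch}.

\begin{proof}
Give an up-pointing unit triangle with centroid $p$ the coordinates $\xi_m=2p\cdot e_m$, which sum to $0$. The lozenge of class $m$ that contains it has weight $\beta_m(\xi_m)$. Crossing the lozenge of class $1$ or $2$ leads to the next up-pointing triangle, and changes $\xi$ by $(1,-2,1)$ or $(2,-1,-1)$, respectively. Weight a path of such steps by the product of the weights of its lozenges, divided by $\beta_3(\xi_3)$ for every up-pointing triangle visited, ends included. The paths from $\xi$ with $a$ steps of class $2$ and $b$ steps of class $1$ have total weight
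\begin{equation}\label{path}
\frac{\prod_{s=1}^{a+b}\alpha(s)}{\prod_{s=1}^{a}\alpha(s)\prod_{s=1}^{b}\alpha(s)}\cdot
\frac{\prod_{s=a}^{a+b-1}\beta_1(\xi_1+s)\prod_{s=b}^{a+b-1}\beta_2(\xi_2-s)}{\prod_{s=-a}^{b}\beta_3(\xi_3+s)}.
\end{equation}
This is clear if $ab=0$. Otherwise, the recurrence on the last step is exactly \eqref{three} with $(t_1,t_2,t_3)=(\xi_1+a+b-1,\ \xi_2-a-b+1,\ \xi_3+b-a)$.

Consider the sector between the directions $e_3$ (left) and $-e_2$ (right). It is a trapezoid in $\mathcal S$ and a triangle in $\overline{\mathcal S}$. Let it have dent sets $I$ on the left and $J$ on the right. It has no tilings unless $|I|+|J|=n$. Its tilings correspond to families of disjoint paths from the leftmost triangles of the rows $i\notin I$ to the rightmost triangles of the rows $j\in J$. For such a path $b=j-i$, and
\begin{align*}
\xi&=(1-i-x,\,-i,\,x+2i-1),& a&=x+i-1&&\text{in the trapezoid,}\\
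\xi&=(1-i,\,-i-x,\,x+2i-1),& a&=i-1&&\text{in the triangle.}
\end{align*}
By the Lindstr\"om--Gessel--Viennot lemma, the generating function of the sector is the determinant of the path weights times $W/\prod_{i\in I}\beta_3(x+2i-1)$. Here $W$ is the product of $\beta_3(\xi_3)$ over all up-pointing triangles of the undented sector. (If $1\in I\cap J$, the determinant is $0$, as it should be.)

By \eqref{path}, the $(i,j)$ entry for the trapezoid is $\Pi_{-e_2}(j)/\Pi_{e_3}(i)$ times the entry for the triangle. The ratio of the two values of $W$ is $\prod_{i=1}^n\prod_{s=i}^{i+x-1}\beta_3(s)$. Hence
\begin{equation}\label{sector}
\M(\text{trapezoid})=\frac{\prod_{i\in I}\Pi_{e_3}(i)\prod_{j\in J}\Pi_{-e_2}(j)}{\prod_{i=1}^n\prod_{s=i}^{i+x-1}\alpha(s)}\ \M(\text{triangle}).
\end{equation}
A rotation by $60^\circ$ permutes the $\beta_m$ and changes the sign of their arguments. This preserves \eqref{three}, so the analog of \eqref{sector} holds in all six sectors.

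Now fix the set of lozenges that cross the rays. The one at position $i$ on the ray $\pm e_m$ has weight $\beta_m(\pm(x+2i-1))$ in both regions, and it acts as a dent in both adjacent sectors. Multiply the six identities \eqref{sector}, keeping the sectors of $\mathcal S$ on one side. The denominators cancel, and so do the two factors $\Pi$ of each crossing lozenge. Summing over the sets of crossing lozenges gives the theorem.
\end{proof}

\section{Proofs of the main theorems}

The triangles of a row form a path, so every weight is gauge equivalent to a vertical one. The gauge changes that keep a weight vertical multiply each $w_h$ by an arbitrary nonzero constant. Thus the gauge class is determined by the \emph{flip ratios} $w_h(t+\hf)/w_h(t-\hf)$, which compare the two tilings of the unit hexagon around a vertex.

Let $\delta\psi(t)=\psi(t+\hf)-\psi(t-\hf)$. For a vertical weight, choose functions $\varphi^h_r$ on the positions of $l_h$ with $\varphi_1^h=1$ and $\delta\varphi^h_{r+1}=w_{h+1}\varphi^{h+1}_r$. Let $V^h_k$ be the span of $\varphi^h_1,\dots,\varphi^h_k$. Then
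\begin{equation}\label{flag}
\delta V^h_{k+1}=w_{h+1}V^{h+1}_k .
\end{equation}
By induction, the spaces $V^0_1,V^0_2,\dots$ determine $w_1,w_2,\dots$ up to constants. Everything we say about the part above a line has a mirror image below it.

\begin{lem}\label{det}
For a vertical weight, the semihexagon above $l_h$ with dents $s_1<\dots<s_k$ has the generating function $\det(\varphi^h_r(s_j))_{r,j=1}^k$.
\end{lem}

\begin{proof}
Subtracting consecutive columns turns the determinant into
\[
\sum_{s_1<t_1<s_2<\dots<t_{k-1}<s_k}\ \prod_j w_{h+1}(t_j)\,\det(\varphi^{h+1}_r(t_j))_{r,j=1}^{k-1}.
\]
Sorting the tilings by the lozenges that cross $l_{h+1}$ gives the same recurrence.
\end{proof}

\begin{lem}\label{vand}
Let the nodes be distinct and all $\rho_h(z_s)$ nonzero, and put $Q_k=\rho_2\cdots\rho_k$. Above $l$, the strip weight is gauge equivalent to the vertical weight
\begin{equation}\label{vert}
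w_h\Big(\frac{i+j}2\Big)=(z_j-z_i)\frac{\prod_{i<s<j}\rho_h(z_s)}{\prod_{i\le s\le j}\rho_{h+1}(z_s)},\qquad j-i=h\ge1.
\end{equation}
For this weight $V^0_k=\{s\mapsto p(z_s)/Q_k(z_s):p\in\mathcal P_k\}$, and the semihexagon with a set $X$ of $k$ dents has the generating function $\Delta(X)/\prod_{s\in X}Q_k(z_s)$. For the strip weight itself, with base $[N]$ and arbitrary parameters, the generating function is
\begin{equation}\label{semi}
\Delta(X)\prod_{s\in[N]\setminus X}\rho_1(z_s)\cdots\rho_k(z_s).
\end{equation}
\end{lem}

\begin{proof}
Consider a unit triangle in row $h$ and in the slanted strips $i\le j$. Attach to it the number $\prod_{i<s<j}\rho_h(z_s)$ if it points down, and $\prod_{i\le s\le j}\rho_h(z_s)^{-1}$ if it points up. This gauge change gives \eqref{vert}. The numbers in row $h$ of the undented semihexagon have product $\prod_{s=1}^N\rho_h(z_s)^{-1}$, and the dent at $s$ carries $\rho_1(z_s)^{-1}$. So \eqref{semi}, which is a polynomial identity, follows from the formula for the vertical weight.

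If $\deg\rho\le1$, divided differences satisfy
\[
(z_j-z_i)\,(\rho\psi)[z_i,\dots,z_j]=\rho(z_j)\,\psi[z_{i+1},\dots,z_j]-\rho(z_i)\,\psi[z_i,\dots,z_{j-1}].
\]
With $Q_0=1/\rho_1$, define
\[
L_h\psi(i+h/2)=(Q_h\psi)[z_i,\dots,z_{i+h}]\prod_{s=i}^{i+h}\rho_{h+1}(z_s).
\]
Then $L_0\psi=\psi$, and the identity above says that $\delta L_{h-1}\psi=w_hL_h\psi$. Hence $V^0_k=\ker L_k=\mathcal P_k/Q_k$.

For the determinant we may assume by continuity that all $\rho_r(0)\neq0$. The divided difference of $z^{r-1}/\rho_r$ at $r$ nodes is $\rho_r(0)^{r-1}/\prod\rho_r(z_s)$. So the function $z^{r-1}/(\rho_r(0)^{r-1}Q_r)$ is sent to $1$ by $L_{r-1}$, and it equals $\varphi^0_r$ modulo $V^0_{r-1}$. The polynomials $z^{r-1}\rho_{r+1}\cdots\rho_k$, $1\le r\le k$, have a triangular coefficient matrix with determinant $\prod_r\rho_r(0)^{r-1}$. Lemma \ref{det} and the Vandermonde determinant finish the proof.
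\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each tiling has $y$ lozenges that cross $l$. Hence, for any weight,
\begin{equation}\label{cut}
\M(H_{x,y}(U;D;B))=\sum_S v_S\,f(U\cup S)\,g(D\cup S),
\end{equation}
where $S$ runs over the $y$-subsets of $[N]\setminus(U\cup D\cup B)$ and the $v_s$ are the weights on the axis. Let $\Delta(S,X)$ be the polynomial $\Delta(S\cup X)/(\Delta(S)\Delta(X))$. By \eqref{semi}, the term of $S$ equals
\[
G\cdot v_S\,\Delta(S)^2\,\Delta(S,U\cup D)\,\Delta(S,U\cap D)\prod_{s\in[N]\setminus(U\cup D\cup S)}(R^+R^-)(z_s).
\]
All the factors except $G$ are the same for the two regions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onehex}]
We may assume that the weight is vertical. For distinct $i,j,s,t$, let $\Omega=[N]\setminus\{i,j,s,t\}$. For an $(a-2)$-subset $A$ of $\Omega$, put
\[
\chi_f(A)=\frac{f(Ais)f(Ajt)}{f(Ajs)f(Ait)},
\]
where $Ais=A\cup\{i,s\}$. We use the same notation for other set functions.

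We first note that
\begin{equation}\label{mult}
\text{if $\chi_F=1$ for all arguments, then $F(X)=\mu_X$ for some $\mu$.}
\end{equation}
Indeed, $F(Ti)/F(Tj)$ is then unchanged when one element of $T$ is exchanged, so it is a number $k_{ij}$ independent of $T$. Choosing $T$ disjoint from $i,j,r$ gives $k_{ij}k_{jr}=k_{ir}$, so $k_{ij}=\mu_i/\mu_j$. Thus $F(X)/\mu_X$ is a constant, which can be absorbed into $\mu$.

Barrier sets of size $x$ isolate the terms of \eqref{cut}. So the weight shuffles if and only if
\[
\frac{f(U\cup S)\,g(D\cup S)}{f(U'\cup S)\,g(D'\cup S)}
\]
is always independent of $S$. It is enough to test the shuffles that swap some $i\in U\setminus D$ with some $j\in D\setminus U$, and the changes of $S$ that replace one element $s$ by $t$. The condition then reads
\begin{equation}\label{chi}
\chi_f(A)=\chi_g(C)\quad\text{for all }A,C\subseteq\Omega\text{ with }|A|=a-2,\ |C|=b-2,\ |A\triangle C|=m-2.
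\end{equation}
If $m=2$ then $C=A$, and if $m=N-2$ then $C=\Omega\setminus A$. Applying \eqref{mult} to $g(Y)/f(Y)$ or to $g(Y)/f([N]\setminus Y)$ gives (b) and (c). The condition in (a) implies \eqref{chi}, since $\chi_\Delta(A)$ depends only on $i,j,s,t$.

Suppose that $3\le m\le N-3$ and that \eqref{chi} holds. Transpose an element of $A\triangle C$ with an element of $\Omega\setminus(A\triangle C)$. This fixes exactly one of $A$ and $C$, say $C$. So $\chi_f$ takes the same value on two sets that differ by one exchange. The pairs in \eqref{chi} are permuted by all permutations of $\Omega$, so this holds for any two such sets. Therefore $\chi_f(A)$ and $\chi_g(C)$ equal one number $\chi(i,j,s,t)$, for all $A$ and $C$.

We claim that $\chi=\chi_\Delta$ for suitable distinct nodes; then (a) follows from \eqref{mult}. By Lemma \ref{det}, the $f(X)$ are the maximal minors of a matrix with $N$ columns in $\CC^a$. Modulo the columns in $A$, the remaining columns define distinct points of $\PL$. The number $\chi_f(A)$ is the cross-ratio of four of them, up to a sign that depends only on the order of $i,j,s,t$. The number $\chi_\Delta$ is the cross-ratio of the nodes with the same sign.

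If $N\ge a+3$, then $A$ can avoid any five indices. So the values of $\chi$ on any five indices are realized by five distinct points of $\PL$. Fix distinct $z_1,z_2,z_3$, and define $z_s$ by $\chi(1,2,3,s)$. Consider a quadruple with at least two indices $s,t$ outside $\{1,2,3\}$, and add a missing index from $\{1,2,3\}$. By induction on the number of outside indices, $\chi=\chi_\Delta$ on the two quadruples obtained by deleting $s$ or $t$. These share three indices. Hence the five points are projectively equivalent to the five nodes, and $\chi=\chi_\Delta$ on the given quadruple.

If $N=a+2$, passing to the kernel of the matrix gives vectors $\mathbf u_i\in\CC^2$ with $f([N]\setminus\{i,j\})=\det(\mathbf u_i,\mathbf u_j)$ for $i<j$. Their images in $\PL$ are the required nodes. In both cases a M\"obius map makes the nodes finite. This proves (a).

It remains to describe the weights. A semihexagon with consecutive dents $i,\dots,j$ has a single tiling, whose vertical lozenges lie in the strips $i\le i'<j'\le j$. By Lemma \ref{det}, every vertical weight is therefore given by \eqref{tau}, with the $\tau_k(i)$ formed from $\varphi^0_1,\varphi^0_2,\dots$. The expression \eqref{tau} does not change when all these functions are multiplied by one function. If $f(X)=\mu_X\Delta(X)$, then $\varphi^0_r(s)=\mu_sp_r(z_s)$ for a basis $p_r$ of $\mathcal P_a$, so the weight has the stated form.

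Conversely, define a weight from a basis $p_r$, and put $\psi_r(s)=p_r(z_s)/p_1(z_s)$. By \eqref{tau}, the $\varphi^0_r$ and the $\psi_r$ have the same minors $\tau_k(i)$. By induction on $k$, the minors of $\psi_1,\dots,\psi_{k-1},\varphi^0_k-\psi_k$ on consecutive positions vanish. Since the minors $\tau_{k-1}(i)$ do not, $\varphi^0_k-\psi_k$ lies in the span of $\psi_1,\dots,\psi_{k-1}$. So $f$ has the form in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneline}]
One direction is Theorem \ref{main}. For the other, take the weight vertical. Apply Theorem \ref{onehex}(a) on a long interval of $l$, with $y=1$, $U\cap D=\emptyset$, $a,b\ge2$ and $a+b\ge5$. On this interval, $V^0_a=\mu\,\mathcal P_a(z)$ and the $b$-th space below $l$ is $\nu\,\mathcal P_b(z)$, with common nodes. Each of these spaces determines its nodes up to a M\"obius map, through $\chi$, and a M\"obius map only changes the multiplier. The pairs $(a,b)$ link all the spaces to $V^0_2$. So we may use the nodes $z_s=\varphi^0_2(s)$ for all of them.

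Thus $V^0_k=\mathcal P_k/Q_k$ on every long interval, for a nowhere zero function $Q_k$, with $Q_1=1$. Since $V^0_{k-1}\subset V^0_k$, the function $\rho_k=Q_k/Q_{k-1}$ satisfies $\rho_k\mathcal P_{k-1}\subseteq\mathcal P_k$. On more than $2k$ nodes, this forces $\rho_k$ to be a polynomial of degree at most $1$. It is determined up to a scalar, so it does not depend on the interval. Put $\rho_1=1$. By Lemma \ref{vand} and \eqref{flag}, the weight above $l$ is \eqref{vert} up to constants. The same holds below $l$ with the same nodes, and the $v_i$ are unrestricted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourlines}(a) and Corollary \ref{ellcor}]
Put $z_s=Z(s)$. By \eqref{fact}, the choice $\rho_h=1$ turns \eqref{vert} into $\alpha(h)$ times \eqref{poly}. Next let
\begin{equation}\label{roots}
r_h=\eta+\kappa(h-\hf),\qquad\rho_h(z)=\theta(r_h)\,(z-Z(r_h)).
\end{equation}
For $j-i=h$ and $t=(i+j)/2$, the factors $\alpha$ and $\beta$ telescope separately and give
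\[
\frac{\prod_{i<s<j}\br{s,r_h}}{\prod_{i\le s\le j}\br{s,r_{h+1}}}=\frac1{\br{t,\eta_h-\hf}\br{t,\eta_h+\hf}}.
\]
The factors $\theta$ in \eqref{vert} cancel, so \eqref{vert} equals $\alpha(h)$ times \eqref{ell}. This is valid whenever the nodes are distinct and no $Z(r_h)$ with $h\ge2$ is a node. (If one of these values of $Z$ is infinite, replace $Z$ by $1/(c-Z)$ and $\theta$ by $(c-Z)\theta$ for a generic $c$. This preserves \eqref{fact}.)

Below $l$ the same computation applies with $-\kappa$. So for generic parameters the weight is gauge equivalent to a strip weight, and \eqref{indep} holds. By continuity it holds for all parameters. The family of BGR weights is invariant under lattice translations, and (a) follows.

In the upper half there are $a-h$ vertical lozenges on $l_h$, and similarly in the lower half. So for $\kappa=1$, Lemma \ref{vand} gives $f=E^+_a$ and $g=E^-_b$. Divide the term of $S$ in \eqref{cut} by $E^+_a(U)E^-_b(D)$. What remains is a product of brackets that depends only on $S$, $U\cup D$ and $U\cap D$, times
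\[
\prod_{s\in S}\frac{\beta(2s)}{\prod_{h=1-b}^{a}\br{s,\eta+h-\hf}}.
\]
This is the same for both regions, because $\eta'+a'=\eta+a$ and $\eta'-b'=\eta-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourlines}(b)]
Let the lines be $l_0,\dots,l_3$, and let the weight be vertical. By Theorem \ref{oneline} and Lemma \ref{vand}, each of these lines $l_h$ has distinct nodes and a sequence of \emph{poles} $\gamma^h_1,\gamma^h_2,\ldots\in\PL$. The poles are the zeros of $\rho_2,\rho_3,\dots$, with $\infty$ for a constant, and none of them is a node. The space $V^h_{k+1}$ consists of the rational functions of the node whose poles, with multiplicity, are among $\gamma^h_1,\dots,\gamma^h_k$.

An indefinite sum of $w_1$ serves as the nodes of both $l_0$ and $l_2$, and one of $w_2$ as the nodes of both $l_1$ and $l_3$. So the nodes form one sequence $z(t)$, $t\in\hf\ZZ$. We may apply separate M\"obius maps to its integer and half-integer parts. Write $z_\pm=z(t\pm\hf)$.

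\medskip\noindent\emph{Step 1: the nodes lie on a biquadratic curve.}
Let $V^0_4=\mathcal P_4/Q$, and put $m_r=\delta(z^r/Q(z))$. For $t\in\ZZ+\hf$,
\[
\det\begin{pmatrix}1&\zeta&\zeta^2\\ m_0&m_1&m_2\\ m_1&m_2&m_3\end{pmatrix}=-\frac{(z_+-z_-)^2}{Q(z_+)Q(z_-)}(\zeta-z_-)(\zeta-z_+).
\]
By \eqref{flag}, the $m_r$ are polynomials in $z(t)$ times a common nonzero factor. So there is a polynomial $F(\zeta,\omega)$, quadratic in $\zeta$, such that $F(\zeta,z(t))$ is a nonzero multiple of $(\zeta-z_-)(\zeta-z_+)$ for all $t\in\ZZ+\hf$. Discard its factors that depend only on $\omega$; it is then squarefree. In the same way, $l_1$ and $l_2$ give $\widetilde F(\zeta,\omega)$, with the roles of the variables reversed and $t\in\ZZ$.

For every $t\in\ZZ+\hf$, each irreducible factor of $F$ vanishes at one of the points $(z_\pm,z(t))$. These points are zeros of $\widetilde F$, so the factor divides $\widetilde F$. By symmetry, $F$ and $\widetilde F$ are proportional. Thus $F$ has bidegree $(2,2)$ and no factor in one variable. The points $(z_\pm,z(t))$ are smooth points of the curve $F=0$, since $z_+\ne z_-$.

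\medskip\noindent\emph{Step 2: after M\"obius maps, $z(t)=Z(t)$ for a function $Z$ from the table.}
Suppose that $F$ is irreducible. The normalization of the curve has genus $0$ or $1$. On it, $\zeta$ and $\omega$ are maps of degree $2$, with covering involutions $\iota$ and $\iota'$. For $s\in\ZZ$, the map $\iota\iota'$ sends $(z(s),z(s+\hf))$ to $(z(s+1),z(s+\frac32))$, so it has infinite order.

In genus $1$, both involutions have the form $u\mapsto c-u$. In genus $0$, they conjugate the M\"obius map $\iota\iota'$ to its inverse. So either $\iota\iota'$ is $u\mapsto qu$ and both have the form $u\mapsto c/u$, or it is $u\mapsto u+1$ and both have the form $u\mapsto c-u$. In all three cases, the curve without the fixed points of $\iota\iota'$ is $\CC/\Lambda$, with $\Lambda$ of rank $2$, $1$ or $0$. We can choose the coordinate $t$ so that $\iota t=c-t$ and $\iota't=c-1-t$, and so that $t=0$ is the point $(z(0),z(\hf))$. Then $\zeta$ is a M\"obius function of an $\iota$-invariant $Z(t)$ from row (E), (T) or (R), and $\omega$ is a M\"obius function of $Z(t+\hf)$.

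Suppose that $F$ is reducible. The curve is then the union of the graphs of two M\"obius maps $M_-$ and $M_+$. Distinct points with a common coordinate lie on different graphs, so $z_\pm=M_\pm(z(t))$ for all $t\in\ZZ+\hf$. Putting $M_+M_-^{-1}$ in normal form gives $Z(t)=q^t$ or $Z(t)=t$.

\medskip
We treat the two cases together. In the irreducible case let $\mathcal T=\CC/\Lambda$. In the reducible case let $\mathcal T$ consist of two copies of $\CC$ modulo the periods of $Z$. Let $\iota$ exchange the copies, and let translations act with the opposite sign on the second copy. In both cases $\iota(P+s)=\iota P-s$, and the fiber of $Z$ through $P\in\mathcal T$ is the divisor $[P]+[\iota P]$. The group $\hf\ZZ$ acts freely, because the nodes are distinct.

The elements of $V^h_k$ are rational functions of $Z$, so they extend to meromorphic functions on $\mathcal T$. So does $w_{h+1}=\delta\varphi^h_2$. For $h=0,1,2$ the identity \eqref{flag} remains true on $\mathcal T$, since rational functions on an irreducible curve that agree at infinitely many points are equal. (On a second copy, both sides change sign.)

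\medskip\noindent\emph{Step 3: omitted poles.}
Call a point of $\PL$ \emph{omitted} if it is not a value of $Z$. The omitted points are $\infty$ in the cases (T) and (R), and also $0$ if $Z=q^t$. Replacing $q^t$ by $q^{-t}$ if necessary, we may assume that a given omitted point is $\infty$. In these cases $Z_++Z_-$ is a polynomial in $Z$ of degree at most $1$, and $Z_+Z_-$ is one of degree exactly $2$.

Suppose that $\infty$ is omitted and $\gamma^0_1=\dots=\gamma^0_k=\infty$, where $k\ge1$. Then $w_1$ is a multiple of $\delta Z$, and $V^1_k$ consists of polynomials in $Z$. So the elements of $V^1_{k+1}$ have at most one finite pole, counted with multiplicity. If $\gamma=\gamma^0_{k+1}$ were finite, this space would contain
\[
\frac{\delta\big((Z-\gamma)^{-1}\big)}{\delta Z}=\frac{-1}{(Z_+-\gamma)(Z_--\gamma)},
\]
which has two. Hence all $\gamma^0_j=\infty$, and $w_h$ is proportional to \eqref{poly} for $h\ge1$. In particular, the first pole looking down from $l_3$ is $\infty$, and the mirror argument gives the same for $h\le2$. So we may assume from now on that $\gamma^0_1$ is not omitted.

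\medskip\noindent\emph{Step 4: the poles form progressions.}

\begin{clm}\label{grow}
Let $h\in\{0,1,2\}$, $\gamma^h_1=Z(P)$, $i\le0\le j$ and $k=j-i+1$. Suppose that $\gamma^h_1,\dots,\gamma^h_k$ are, in some order, the values $Z(P+s)$ for the integers $s\in[i,j]$. Suppose also that $\gamma^{h+1}_1,\dots,\gamma^{h+1}_{k-1}$ are the values $Z(P+s+\hf\operatorname{sgn}s)$ for the nonzero integers $s\in[i,j]$. Then $(\gamma^h_{k+1},\gamma^{h+1}_k)$ is either the \emph{forward} pair or the \emph{backward} pair:
\[
\big(Z(P+j+1),\,Z(P+j+\tfrac32)\big)\qquad\text{or}\qquad\big(Z(P+i-1),\,Z(P+i-\tfrac32)\big).
\]
\end{clm}

\begin{proof}
Write $\gamma=\gamma^h_{k+1}$ and $\gamma'=\gamma^{h+1}_k$. If $\gamma=\infty$ were omitted, then $V^{h+1}_{k+1}$ would contain $\delta Z/w_{h+1}$, which is a multiple of $(Z_+-\gamma^h_1)(Z_--\gamma^h_1)$. This has a double pole at $Z=\infty$, although $\gamma^{h+1}_1,\dots,\gamma^{h+1}_{k-1}$ are not omitted. So $\gamma$ is not omitted.

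Let $\mathcal D_r$ be the sum of the fibers of $Z$ over $\gamma^h_1,\dots,\gamma^h_r$. Let $\mathcal E_r$ be the sum of the fibers over $Z(P-\hf)$, $Z(P+\hf)$ and $\gamma^{h+1}_1,\dots,\gamma^{h+1}_{r-1}$. We show that their multiplicities satisfy
\begin{equation}\label{ineq}
\mathcal D_r(O+\hf)\le\mathcal E_r(O)\qquad\text{for all }O\in\mathcal T.
\end{equation}
The pole of $w_{h+1}$ at $O$ has order at most $\mathcal D_1(O+\hf)+\mathcal D_1(O-\hf)=\mathcal E_1(O)$. By \eqref{flag}, the poles of the functions in $\delta V^h_{r+1}$ are therefore bounded by $\mathcal E_r$.

Let $Z(O+\hf)$ occur $m\ge1$ times among $\gamma^h_1,\dots,\gamma^h_r$. Let $\psi$ be a M\"obius function of $Z$ with this pole, so that $\psi,\dots,\psi^m\in V^h_{r+1}$. If $Z(O-\hf)\ne Z(O+\hf)$, then $\delta(\psi^m)$ has a pole of order $\mathcal D_r(O+\hf)$ at $O$, and \eqref{ineq} follows. Otherwise $\iota O=O$. Then $\mathcal E_r(O)$ is even, $\mathcal D_r(O+\hf)=m$, and
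\[
\delta(\psi^p)(O+s)=\psi^p(O+\hf+s)-\psi^p(O+\hf-s).
\]
For the odd number $p\in\{m-1,m\}$, this has a pole of order $p$ at $s=0$. So $\mathcal E_r(O)\ge p+1\ge m$, which proves \eqref{ineq}.

By hypothesis, the translate of $\mathcal E_k$ by $\hf$ exceeds $\mathcal D_k$ by $[A_+]+[A_-]$, where $A_+=P+j+1$ and $A_-=\iota(P+i-1)$. By \eqref{ineq} with $r=k+1$, the fiber over $\gamma$ is at most
\[
[A_+]+[A_-]+[O+\hf]+[\iota O+\hf],
\]
where $Z(O)=\gamma'$. (The last two terms are absent if $\gamma'$ is omitted.) The first two points are not exchanged by $\iota$, and neither are the last two. So the fiber consists of a point $A\in\{A_+,A_-\}$ and one of the last two points, which must be $\iota A$. Hence $\gamma=Z(A)$ and $\gamma'=Z(\iota A-\hf)=Z(A+\hf)$. The two choices of $A$ give the two pairs.
\end{proof}

\noindent\emph{Step 5: the progressions never turn back.}
Choose $P$ with $\gamma^0_1=Z(P)$. Replacing $P$ by $\iota P$ if necessary, we may assume that $(\gamma^0_2,\gamma^1_1)$ is the forward pair. Write $Z_s=Z(P+s)$ for $s\in\hf\ZZ$. If $Z_s=Z_{s'}$ with $s\ne s'$, then $\iota P=P+s+s'$. So all such coincidences have the same sum $c=s+s'$, and if one occurs then $Z_r=Z_{c-r}$ for all $r$.

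We prove by induction on $k\ge2$ that
\begin{equation}\label{poles}
\gamma^h_j=Z_{3h/2+j-1}\qquad\text{for }0\le h\le3,\quad j\ge1,\quad j+h\le k.
\end{equation}
The case $k=2$ is our choice of $P$. Assume \eqref{poles} for $k$. For each $h\le\min(2,k-1)$, Claim \ref{grow} with base point $P+3h/2$ shows that $(\gamma^h_{k-h+1},\gamma^{h+1}_{k-h})$ is
\[
(Z_{k+h/2},\,Z_{k+(h+1)/2})\qquad\text{or}\qquad(Z_{3h/2-1},\,Z_{3(h-1)/2}).
\]
In each entry, the two candidate subscripts are different and have the sum $k+2h-1$. So if the forward and backward pairs agree in one entry, they agree in both. The pairs for consecutive $h$ share an entry. Hence, if one pair is forward then all are, and \eqref{poles} holds for $k+1$.

Suppose that all the pairs are backward. Comparing $h=0$ and $h=1$ gives $Z_{-3/2}=Z_{1/2}$, so $c=-1$. If $k\ge3$, comparing $h=1$ and $h=2$ gives $Z_0=Z_2$, a contradiction. If $k=2$, we have $\gamma^0_3=Z_{-1}$, $\gamma^1_2=Z_{1/2}$ and $\gamma^2_1=Z_0$. Apply the claim once more for $h=0,1,2$, with base points $P$, $P+\frac32$ and $P$. It gives
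\[
\gamma^1_3=Z_{\pm5/2},\qquad(\gamma^1_3,\gamma^2_2)\in\{(Z_{5/2},Z_3),\,(Z_{-1/2},Z_{-1})\},\qquad\gamma^2_2=Z_{\pm1}.
\]
Since $c=-1$, we have $Z_3\ne Z_{\pm1}$ and $Z_{-1/2}\ne Z_{\pm5/2}$. This contradiction proves \eqref{poles}.

\medskip\noindent\emph{Step 6: conclusion.}
Write $Z_s=Z(\eta+\kappa(s+\frac32))$, with $\eta\in\CC$ and $\kappa=\pm1$. By \eqref{poles}, the row polynomials above $l_0$ are those of \eqref{roots}, up to scalars. So $w_h$ is proportional to \eqref{ell} for $h\ge1$. By \eqref{fact}, this means that the indefinite sum of $w_h$ is a M\"obius function of $Z$ with pole $Z(\eta_h)=Z(P+\frac32(h-1))$.

Looking down from $l_3$, we get in the same way a point $P'$ such that, for $h\le2$, the indefinite sum of $w_h$ is a M\"obius function of $Z$ with pole $Z(P'+\frac32(2-h))$. The case $h=2$ shows that $P'$ is $\iota(P+\frac32)$ or $P+\frac32$. In the second case, $h=1$ gives $Z_3=Z_0$, so the two points coincide. Thus $P'=\iota(P+\frac32)$, and the pole is $Z(\eta_h)$ for every $h\in\ZZ$. Hence each $w_h$ is proportional to \eqref{ell}.
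\end{proof}

\begin{proof}[Proof of Corollary \ref{positive} and Theorem \ref{fourlines}(c)]
Take a positive vertical weight with four consecutive shuffling lines, and let $Z$ be as in the previous proof. The indefinite sum of $w_1$ is strictly increasing and is a M\"obius function of $Z$. So $Z(s)$ has limits in $\PL$ as $s\to\pm\infty$ in $\ZZ$. This excludes case (E), and case (T) with $|q|=1$, since there $Z(s)$ returns arbitrarily close to both $Z(0)$ and $Z(1)$.

If both limits are $\infty$, then the increasing sum has the same limit in $\PL$ at both ends. This limit must be $\infty$, so the weight is \eqref{poly}. A positive weight of the form \eqref{poly} is, up to constants, equal to $1$ or to \eqref{racah} with $q>0$ and $c_1,c_2\ge0$. This is the case $m=1$.

What remains is \eqref{ell} with $Z=q^t$. Its flip ratio at the vertex $p$ with abscissa $t$ on $l_h$ is
\begin{equation}\label{flip}
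q\,\frac{q^{r-1}+c}{q^{r+1}+c},\qquad r=t-\tfrac32\kappa h\in\ZZ+\hf,
\end{equation}
for a constant $c\ne0$. Letting $r\to\pm\infty$ shows that $q>0$. After absorbing a sign into $c$, we may take $q^r>0$. The numbers $q^r+c$ with $r\in2\ZZ+\hf$ all have the same argument, so $c>0$. Now $r=-2p\cdot e_m$, where $m=2$ if $\kappa=1$ and $m=3$ if $\kappa=-1$. So \eqref{flip} is the flip ratio of the weight $cq^{p\cdot e_m}+q^{-p\cdot e_m}$ on class $m$.

The same computation shows that every weight in the corollary is gauge equivalent to a BGR weight; if $c_1c_2=0$ or $q=1$, its flip ratio is constant and we get \eqref{poly}. The list is invariant under rotation by $120^\circ$, which gives the last statement of the corollary.

Finally, let $q>1$ and
\[
w_h(t)=\frac{q^t}{(q^{t+1/2}+q^{3|h|/2})(q^{t-1/2}+q^{3|h|/2})}.
\]
On each side of each of $l_{-1},l_0,l_1$, this agrees up to constants with a weight \eqref{ell} with $Z=q^t$. So with any of these lines as the axis, it is gauge equivalent to a strip weight, and all three are shuffling lines. Its flip ratio is a strictly monotone function of $t-\frac32|h|$, and so is not a function of any single $p\cdot e_m$. By Theorem \ref{fourlines}(a) and the corollary, the weight is not gauge equivalent to a BGR weight.
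\end{proof}

\section{Further applications and open questions}

(1). Lai and Rohatgi \cite[Section 5]{LR} asked whether their theorem persists for Schur functions in general variables. Let $x_1,x_2,\dots$ be distinct positive numbers. Give the weight $x_h$ to the right-tilting lozenges in row $h$, and use the mirror weight below $l$. The semihexagon with dents $s_1<\dots<s_k$ then has the generating function $s_{(s_k-k,\dots,s_1-1)}(x_1,\dots,x_k)$, so \eqref{cut} is a sum of products of two Schur functions.

Here $V^0_k$ is spanned by the functions $(x_r/x_1)^s$ with $r\le k$, and the nodes are $z_s=q^s$ with $q=x_2/x_1$. Such a function is rational in $q^s$ only if it is an integer power of $q^s$. Moreover, $k$ powers span a space $\mathcal P_k/Q_k$ exactly when their exponents are consecutive. By Theorem \ref{oneline}, the ratios of these sums are always independent of the barriers if and only if every initial segment $x_1,\dots,x_k$ is, in some order, a geometric progression with ratio $q$. In this sense the answer to the question is negative.

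\medskip

(2). The proof of parts (a)--(c) of Theorem \ref{onehex} uses only \eqref{cut} and the fact that $f$ and $g$ are the nonzero maximal minors of two matrices. It therefore applies to any matching problem that is cut into two halves with this property.

\medskip

(3). Our converses do not treat degenerate weights, for which some of the ratios are undefined. Theorem \ref{fourlines}(b) also uses arbitrarily large hexagons. We do not know the analogous classification for the lines of one finite hexagon. Nor do we know whether the snowflake flip alone characterizes the elliptic weights.

\begin{thebibliography}{99}

\bibitem{BGR} A. Borodin, V. Gorin and E. M. Rains, \emph{$q$-Distributions on boxed plane partitions}, Selecta Math. \textbf{16} (2010), 731--789; arXiv:0905.0679.

\bibitem{Byun1} S. H. Byun, \emph{A short proof of two shuffling theorems for tilings and a weighted generalization}, arXiv:1906.04533.

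\bibitem{Byun2} S. H. Byun, \emph{Lozenge tilings of hexagons with holes on three crossing lines}, arXiv:2008.00591.

\bibitem{BL} S. H. Byun and T. Lai, \emph{Lozenge tilings of hexagons with intrusions II: Shuffling phenomenon}, arXiv:2604.04163.

\bibitem{CLP} H. Cohn, M. Larsen and J. Propp, \emph{The shape of a typical boxed plane partition}, New York J. Math. \textbf{4} (1998), 137--165.

\bibitem{Ful} M. Fulmek, \emph{A simple explanation for the ``shuffling phenomenon'' for lozenge tilings of dented hexagons}, arXiv:1912.00236.

\bibitem{Ful2} M. Fulmek, \emph{Generating functions of lozenge tilings for hexagonal regions via nonintersecting lattice paths}, Enumer. Combin. Appl. \textbf{1} (2021).

\bibitem{Ken} R. Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. \textbf{150} (2002), 409--439.

\bibitem{Prob} T. Lai, \emph{Problems in the enumeration of tilings}, arXiv:2109.01466.

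\bibitem{Snow} T. Lai, \emph{Snowflake $q$-flipping}, arXiv:2611.11406.

\bibitem{LR} T. Lai and R. Rohatgi, \emph{A shuffling theorem for lozenge tilings of doubly-dented hexagons}, arXiv:1905.08311.

\bibitem{Mac} P. A. MacMahon, \emph{Combinatory Analysis}, vol.~2, Cambridge University Press, 1916.

\bibitem{MPP} A. H. Morales, I. Pak and G. Panova, \emph{Hook formulas for skew shapes III. Multivariate and product formulas}, Algebr. Comb. \textbf{2} (2019), 815--861.

\bibitem{Sch} M. Schlosser, \emph{Elliptic enumeration of nonintersecting lattice paths}, J. Combin. Theory Ser. A \textbf{114} (2007), 505--521.

\bibitem{SZ} V. P. Spiridonov and A. S. Zhedanov, \emph{Elliptic grids, rational functions, and the Pad\'e interpolation}, Ramanujan J. \textbf{13} (2007), 285--310.

\end{thebibliography}

\end{document}
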